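\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks=true, linktoc=page]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Cc}{\mathscr{C}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\title[MAT-free arrangements are accurate]
{A short proof that MAT-free arrangements are accurate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free arrangement is accurate if each initial segment of its increasing
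sequence of exponents is the sequence of exponents of a free restriction.
M\"ucksch and R\"ohrle proved that MAT-free arrangements are accurate.

We give a short proof of their theorem in its most general form. It uses only
Saito's criterion and Terao's polynomial $b$. The point is that the restriction
of a free arrangement to a flat of codimension $q$ is free as soon as $q$ members
of a basis of derivations vanish on that flat.

The argument yields one basis which serves for all the restrictions at once, and
it extends to the larger class of MAT2-free arrangements.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Orlik, Solomon and Terao conjectured in \cite[Conj.~1.14]{OST} that the $d$
smallest exponents of a Coxeter arrangement are always the exponents of one of
its free restrictions. This was first confirmed by inspection, once Orlik and
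Terao had shown case by case that all such restrictions are free \cite{OT},
\cite{OT93}. M\"ucksch and R\"ohrle \cite{MR} took up the property for arbitrary
free arrangements.

\begin{definition}[{\cite[Def.~1.1]{MR}}]
\label{def:accurate}
A free arrangement $\Ac$ with exponents $e_1 \le \dots \le e_\ell$ is
\emph{accurate} if for each $d$ with $\ell - \rk(\Ac) \le d \le \ell$ it has a flat
$X$ of dimension $d$ whose restriction $\Ac^X$ is free with exponents
$e_1, \dots, e_d$.
\end{definition}

In \cite{MR} the range is written $1 \le d \le \ell$. Our lower bound only omits
the dimensions in which a non-essential arrangement has no flats.

The Multiple Addition Theorem (MAT) of Abe, Barakat, Cuntz, Hoge and Terao
\cite[Thm.~3.1]{ABCHT} gives conditions under which a free arrangement stays free
when a block of hyperplanes is added. Following Cuntz and M\"ucksch \cite{CM}, an
arrangement assembled from the empty one in this way is called \emph{MAT-free}
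(Definition \ref{def:MAT}). The purpose of this note is to give a simpler proof
of the main theorem of \cite{MR}.

\begin{theorem}[{\cite[Thm.~1.2]{MR}}]
\label{thm:main}
Every MAT-free arrangement is accurate.
\end{theorem}

We prove the full statement \cite[Thms.~3.9, 3.11]{MR}, see Theorem
\ref{thm:full}. Thus the additions may start from any free arrangement, each flat
$X$ is cut out by hyperplanes from a single block, and a basis of $D(\Ac^X)$ is
obtained by restricting part of a basis of $D(\Ac)$. In addition, our basis of
$D(\Ac)$ does not depend on $X$, and the ground field is arbitrary.

\bigskip

The proof in \cite{MR} runs as follows. Let $\Ac_k$ be the arrangement reached
after $k$ additions, and let $X$ be the intersection of a subset $\Cc$ of the
$k$th block. Repeated use of the Addition-Deletion Theorem shows that $(\Ac_k)^X$
is free. An analysis of two consecutive additions then produces a set $\Cc$ and
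a special basis of $D(\Ac_k \setminus \Cc)$. A tangent space argument turns this
basis into a bound on the ranks of certain flats, from which $\Ac^X = (\Ac_k)^X$
follows. The statement on bases needs a further induction and a basis extension
theorem.

We look instead at the derivations which are lost under restriction. If $q$
members of a basis of $D(\Ac)$ vanish on a flat $X$ of codimension $q$, then the
others restrict to a basis of $D(\Ac^X)$ (Lemma \ref{lem:restrict}). Each
addition multiplies some basis elements by the equations of the new hyperplanes,
so it creates such members, and the later additions only combine these among
themselves. No auxiliary arrangements and no comparison of restrictions are
needed. We do not use the Addition-Deletion Theorem, and the Multiple Addition
Theorem is reproved along the way.

\bigskip

Abe and Terao \cite[Thm.~1.4]{AT} found a more flexible addition theorem. It
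defines the class of \emph{MAT2-free} arrangements, which strictly contains the
MAT-free ones \cite[\S 3]{CM}. With little change our proof gives the following
result, which appears to be new.

\begin{theorem}
\label{thm:MAT2}
Every MAT2-free arrangement is accurate.
\end{theorem}

\begin{remarks}
(i) Lemma \ref{lem:step} and its proof are essentially the proof of the Multiple
Addition Theorem in \cite{ABCHT}. We only record which basis elements serve as
pivots. M\"ucksch and R\"ohrle select $\Cc$ by the same choice of rows in
\cite[Lem.~3.2]{MR}.

(ii) Lemma \ref{lem:restrict} is what shortens the proof. Behind it is the fact
that $D(\Ac) \to D(\Ac^X)$ is surjective away from a subset of codimension two in
$X$. Surjectivity at a generic point of $X$ is \cite[Lem.~4.4]{AT}, where it is
combined with Saito's criterion and a hypothesis on $|\Ac^X|$. For a hyperplane
$X$ the lemma is a form of \cite[Thm.~4.46]{OT}, and local surjectivity in that
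case is studied by Abe \cite{Abe}. Restrictions after a single addition are
treated in \cite[Thm.~4.2]{AT}.

(iii) M\"ucksch, R\"ohrle and Tran \cite{MRT} ask whether the flats in Theorem
\ref{thm:main} can be chosen to form a flag. We do not address this question.
For Weyl arrangements Tran \cite{Tran} has recently given a uniform construction
of such a flag, together with a single basis adapted to it. His proof takes the
Weyl case of \cite[Thm.~3.9]{MR} as an input.
\end{remarks}

Section \ref{sec:prelim} fixes notation and states the two results we quote.
Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. In
Section \ref{sec:appl} we recall the consequences for root systems, and in
Section \ref{sec:compl} we prove Theorem \ref{thm:MAT2} and work out an example.
Our general reference is \cite{OT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

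\section{Preliminaries}
\label{sec:prelim}

\subsection{Hyperplane arrangements}

Let $\KK$ be a field, $V = \KK^\ell$, and $S = \KK[x_1, \dots, x_\ell]$ the
symmetric algebra of $V^*$. An \emph{arrangement} $\Ac$ is a finite set of linear
hyperplanes $H = \ker(\alpha_H)$ in $V$. We put
$Q(\Ac) = \prod_{H \in \Ac} \alpha_H$. A \emph{flat} is an intersection of members
of $\Ac$, the empty intersection being $V$, and $\rk(\Ac)$ is the largest
codimension of a flat. The \emph{restriction} of $\Ac$ to a flat $X$ is the
arrangement
\[
\Ac^X = \{ H \cap X \mid H \in \Ac,\ X \not\subseteq H \}
\]
in $X$. Its coordinate ring is $S^X = S/P_X$, where $P_X$ is the prime ideal
generated by the $\alpha_H$ with $H \supseteq X$.

\subsection{Free arrangements}

Write $\partial_i = \partial/\partial x_i$ and $\Der(S) = \bigoplus_i S\partial_i$,
graded by the degree of the coefficients. The arrangement $\Ac$ is \emph{free} if
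\[
D(\Ac) = \{ \theta \in \Der(S) \mid \theta(\alpha_H) \in \alpha_H S
\text{ for all } H \in \Ac \}
\]
is a free $S$-module. Its \emph{exponents} are then the degrees of a homogeneous
basis. The Euler derivation $\theta_E = \sum_i x_i \partial_i$ always lies in
$D(\Ac)$.

For a flat $X$, each $\theta \in D(\Ac)$ preserves $P_X$ and so induces a
derivation $\theta^X$ of $S^X$, which belongs to $D(\Ac^X)$. We say that $\theta$
\emph{vanishes on} $X$ if all its coefficients lie in $P_X$. In that case
$\theta^X = 0$.

We abbreviate $\det(\theta_i(x_j))$ to $\det(\theta_1, \dots, \theta_\ell)$. Up to a
factor in $\KK^\times$ it is independent of the coordinates. We rely on two
classical facts, due to Saito and to Terao respectively.

\begin{theorem}[{\cite[Prop.~4.12, Thm.~4.19]{OT}}]
\label{thm:saito}
Let $\theta_1, \dots, \theta_\ell \in D(\Ac)$. Then $Q(\Ac)$ divides
$\det(\theta_1, \dots, \theta_\ell)$. The quotient lies in $\KK^\times$ if and only
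if $\theta_1, \dots, \theta_\ell$ is a basis of $D(\Ac)$.
\end{theorem}

For an arrangement $\Ac'$ and a hyperplane $H \notin \Ac'$, put
\[
\delta(\Ac', H) = |\Ac'| - |(\Ac' \cup \{H\})^H|.
\]

\begin{proposition}[{\cite[Prop.~4.41]{OT}}]
\label{prop:b}
There is a homogeneous $b_H \in S$ of degree $\delta(\Ac', H)$ such that
$\theta(\alpha_H) \in \alpha_H S + b_H S$ for every $\theta \in D(\Ac')$.
\end{proposition}

\subsection{MAT-free arrangements}

\begin{definition}[{\cite[\S 3]{CM}}]
\label{def:MAT}
Let $\Ac'$ be free with largest exponent $e$, and let $\pi$ be a non-empty finite
set of hyperplanes not in $\Ac'$. The passage from $\Ac'$ to $\Ac' \cup \pi$ is an
\emph{MAT-step} with \emph{block} $\pi$ if
\begin{itemize}
\item[(1)] $Z = \bigcap_{H \in \pi} H$ has codimension $|\pi|$;
\item[(2)] $Z \not\subseteq \bigcup_{H \in \Ac'} H$;
\item[(3)] $\delta(\Ac', H) = e$ for all $H \in \pi$.
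\end{itemize}
An arrangement is \emph{MAT-free} if a sequence of MAT-steps leads to it from the
empty arrangement.
\end{definition}

Each step raises the largest exponent by one (Lemma \ref{lem:step}), so the
blocks of such a sequence form an MAT-partition in the sense of \cite{MR}, and
conversely.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Derivations vanishing on a flat}

Our first lemma applies to any free arrangement.

\begin{lemma}
\label{lem:restrict}
Let $\theta_1, \dots, \theta_\ell$ be a basis of $D(\Ac)$ and let $X$ be a flat of
dimension $d$. If $\theta_{d+1}, \dots, \theta_\ell$ vanish on $X$, then
$\theta_1^X, \dots, \theta_d^X$ is a basis of $D(\Ac^X)$.
\end{lemma}

\begin{proof}
Put $\Delta = \det(\theta_1^X, \dots, \theta_d^X) \in S^X$. By Theorem
\ref{thm:saito} it suffices to show that $\Delta$ divides $Q(\Ac^X)$. The
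restriction of any member of $D(\Ac)$ is an $S^X$-linear combination of
$\theta_1^X, \dots, \theta_d^X$. Hence
\begin{equation}
\label{eq:div}
\Delta \text{ divides } \det(\eta_1^X, \dots, \eta_d^X)
\quad \text{for all } \eta_1, \dots, \eta_d \in D(\Ac).
\end{equation}
Choose coordinates with $X = \{x_{d+1} = \dots = x_\ell = 0\}$. If $\Ac^X$ is
empty, we may take $\eta_i = \partial_i$, and $\Delta$ divides $1$.

Otherwise let $Y \in \Ac^X$, and arrange that $Y = X \cap \ker(x_d)$. Let $f$ be
the product of the $\alpha_H$ with $H \in \Ac$ and $H \not\supseteq Y$. For $i < d$
we have $f\partial_i \in D(\Ac)$, because $\partial_i(\alpha_H) = 0$ whenever
$H \supseteq Y$. Applying \eqref{eq:div} to
$f\partial_1, \dots, f\partial_{d-1}, \theta_E$, we find that
\[
\Delta \text{ divides } f^{d-1} x_d \text{ in } S^X.
\]
Each factor $\alpha_H$ of $f$ defines on $X$ a member of $\Ac^X$ other than $Y$.
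So, up to a non-zero scalar, $\Delta$ is a product of equations of members of
$\Ac^X$, in which the equation of $Y$ occurs at most once. As $Y$ was arbitrary,
$\Delta$ divides $Q(\Ac^X)$.
\end{proof}

\subsection{The effect of an MAT-step on a basis}

Next we go through the elimination of \cite[\S 3]{ABCHT} and keep track of the
set $I$ of pivots.

\begin{lemma}
\label{lem:step}
Let $\Ac' \cup \pi$ arise from $\Ac'$ by an MAT-step, and let
$\theta_1, \dots, \theta_\ell$ be a homogeneous basis of $D(\Ac')$, with largest
degree $e$. Then there are a set $I$ of $|\pi|$ indices with $\deg \theta_i = e$
for $i \in I$, a labelling $\pi = \{\ker(\alpha_i) \mid i \in I\}$, and elements
$u_1, \dots, u_\ell$ of $U = \sum_{i \in I} \KK\theta_i$ such that the derivations
\begin{equation}
\label{eq:step}
\theta_i' =
\begin{cases}
\alpha_i u_i & \text{if } i \in I, \\
\theta_i - u_i & \text{if } i \notin I
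\end{cases}
\end{equation}
form a homogeneous basis of $D(\Ac' \cup \pi)$. Here $\deg \theta_i' = e + 1$ for
$i \in I$, and $\deg \theta_i' = \deg \theta_i$ for $i \notin I$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:b} and condition (3), for $H \in \pi$ we can write
\[
\theta_i(\alpha_H) \equiv c_{iH}\, b_H \pmod{\alpha_H},
\]
with $c_{iH} \in \KK$, and with $c_{iH} = 0$ if $\deg \theta_i < e$. By (1) we may
take the $\alpha_H$, $H \in \pi$, to be among the coordinates. By (2) the
determinant $\det(\theta_1, \dots, \theta_\ell) \in \KK^\times Q(\Ac')$ is not in
$P_Z$. Laplace expansion therefore gives a set $I$ of $|\pi|$ indices with
\[
0 \not\equiv \det\bigl(\theta_i(\alpha_H)\bigr)_{i \in I, H \in \pi}
\equiv \det(c_{iH})_{i \in I, H \in \pi} \prod_{H \in \pi} b_H \pmod{P_Z}.
\]
So $(c_{iH})_{i \in I, H \in \pi}$ is invertible. It has no zero row, whence
$\deg \theta_i = e$ for $i \in I$.

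Label $\pi$ by $I$ in any way, and extend $c(\theta_i) = (c_{ij})_{j \in I}$
linearly. Thus $\alpha_j$ divides $\theta(\alpha_j)$ whenever the $j$th entry of
$c(\theta)$ is zero, and $c$ maps $U$ bijectively onto $\KK^I$. Define $u_i \in U$
by letting $c(u_i)$ be the $i$th unit vector if $i \in I$, and $c(\theta_i)$ if
$i \notin I$. Then every $\theta_i'$ lies in $D(\Ac' \cup \pi)$. It is homogeneous
of the stated degree, since $u_i = 0$ when $\deg \theta_i < e$.

Finally, the $u_i$ with $i \in I$ span $U$, so together with the $\theta_i - u_i$
for $i \notin I$ they form a basis of $D(\Ac')$. Hence
$\det(\theta_1', \dots, \theta_\ell') \in \KK^\times Q(\Ac') \prod_{i \in I} \alpha_i$,
and Theorem \ref{thm:saito} applies.
\end{proof}

\subsection{Restrictions after several MAT-steps}

We can now prove the detailed form of Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:full}
Let $\Ac$ arise from a free arrangement $\Ac_0$ by MAT-steps with blocks
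$\pi_1, \dots, \pi_n$, and put $\pi_{n+1} = \varnothing$. Then $D(\Ac)$ has a
homogeneous basis $\theta_1, \dots, \theta_\ell$, of degrees
$e_1 \le \dots \le e_\ell$, with the following property.

Whenever $1 \le k \le n$ and $|\pi_{k+1}| \le q \le |\pi_k|$, some $q$ hyperplanes
of $\pi_k$ meet in a flat $X$ of codimension $q$ for which
$\theta_1^X, \dots, \theta_{\ell-q}^X$ is a basis of $D(\Ac^X)$. In particular,
$\Ac^X$ is free with exponents $e_1, \dots, e_{\ell-q}$.
\end{theorem}

\begin{proof}
Start with a homogeneous basis of $D(\Ac_0)$, with largest degree $e$, and apply
Lemma \ref{lem:step} $n$ times. The $k$th step gives a set $I_k$, a labelling
$\pi_k = \{\ker(\alpha_{k,i}) \mid i \in I_k\}$ and a basis
$\theta_{k,1}, \dots, \theta_{k,\ell}$. The largest degree in this basis is $e + k$,
and it is attained exactly on $I_k$. Hence $I_1 \supseteq \dots \supseteq I_n$, and
the last basis $\theta_i = \theta_{n,i}$ satisfies
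$I_k = \{ i \mid \deg \theta_i \ge e + k \}$. Renumber the indices, in all steps at
once, so that $\deg \theta_1 \le \dots \le \deg \theta_\ell$. Then $I_k$ consists of
the last $|\pi_k|$ indices.

Given $k$ and $q$, let $J$ consist of the last $q$ indices. Then
\begin{equation}
\label{eq:nested}
I_m \subseteq J \subseteq I_k \quad \text{for all } m > k.
\end{equation}
The flat $X = \bigcap_{i \in J} \ker(\alpha_{k,i})$ has codimension $q$, by
condition (1). For $i \in J$, the derivation $\theta_{k,i}$ is a multiple of
$\alpha_{k,i}$ and so vanishes on $X$. For $m > k$, by \eqref{eq:step} and
\eqref{eq:nested}, each $\theta_{m,i}$ with $i \in J$ is an $S$-linear combination
of the $\theta_{m-1,j}$ with $j \in J$. Hence $\theta_i$ vanishes on $X$ for all
$i \in J$, and Lemma \ref{lem:restrict} completes the proof.
\end{proof}

\begin{corollary}[Theorem \ref{thm:main}]
\label{cor:main}
Every MAT-free arrangement is accurate.
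\end{corollary}

\begin{proof}
We may assume $\Ac \ne \varnothing$. Theorem \ref{thm:full}, with
$\Ac_0 = \varnothing$, covers every codimension $q$ from $0$ to $|\pi_1|$. The
$\theta_i$ with $i \notin I_1$ have degree $0$. They are thus $\ell - |\pi_1|$
independent vectors lying in every hyperplane of $\Ac$, so
$\rk(\Ac) \le |\pi_1|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Applications}
\label{sec:appl}

The applications in \cite{MR} follow from Theorem \ref{thm:full} just as they do
there. We recall the known sequences of MAT-steps on which they rest.

An ideal in the poset of positive roots of a Weyl group defines an MAT-free
arrangement, whose $k$th block comes from the roots of height $k$ \cite{ABCHT}.
The remaining Coxeter arrangements are MAT-free by \cite{CM}. An ideal-Shi
arrangement for a root system of rank $r$ lives in dimension $r + 1$, and arises
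from a free arrangement by MAT-steps with $|\pi_1| = r$; see \cite[\S 5]{AT} and
\cite[\S 4.2]{MR}. This gives the following.

\begin{corollary}[{\cite[Thms.~1.3, 1.6, 1.8]{MR}}]
Accuracy holds for ideal subarrangements of Weyl arrangements, for Coxeter
arrangements, and for ideal-Shi arrangements, including the extended Shi and
Catalan arrangements.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Complements and Examples}
\label{sec:compl}

\subsection{MAT2-free arrangements}

An \emph{MAT2-step} is defined as in Definition \ref{def:MAT}, with (3) replaced
by
\begin{itemize}
\item[(3$'$)] the numbers $\delta_H = \delta(\Ac', H)$ for $H \in \pi$ are, with
multiplicities, the $|\pi|$ largest exponents of $\Ac'$.
\end{itemize}
Every MAT2-free arrangement in the sense of \cite[\S 3]{CM} arises from the empty
arrangement by such steps. The sizes of the blocks need no longer decrease.

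\begin{proof}[Proof of Theorem \ref{thm:MAT2}]
We first repeat the proof of Lemma \ref{lem:step} for an MAT2-step. Now $c_{iH}$
is zero or a homogeneous polynomial of degree $\deg \theta_i - \delta_H$. As
before there is a set $I$ with $\det(c_{iH})_{i \in I, H \in \pi} \ne 0$. This
determinant is homogeneous of degree
\[
\sum_{i \in I} \deg \theta_i - \sum_{H \in \pi} \delta_H,
\]
which is at most $0$ by (3$'$). So it lies in $\KK^\times$, and the $\theta_i$ with
$i \in I$ have the $|\pi|$ largest degrees. Label $\pi$ by $I$ so that
$\delta_i = \deg \theta_i$. Extended $S$-linearly, $c$ is a graded map
$D(\Ac') \to \bigoplus_{j \in I} S(-\delta_j)$, and it is bijective on
$U = \sum_{i \in I} S\theta_i$. Define $u_i \in U$ as before. It is zero or
homogeneous of degree $\deg \theta_i$. By the same determinant computation,
\eqref{eq:step} is a homogeneous basis of $D(\Ac' \cup \pi)$. The degrees rise by
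one on $I$ and are unchanged elsewhere.

Now let $\Ac \ne \varnothing$ be MAT2-free with blocks $\pi_1, \dots, \pi_n$, and
iterate. After step $k$, each degree indexed by $I_k$ is strictly larger than each
degree not indexed by $I_k$. These inequalities persist, because a step which
raises one degree also raises all strictly larger ones. So if we number the
indices by increasing final degree, $I_k$ again consists of the last $|\pi_k|$
indices.

Given $0 \le q \le \max_k |\pi_k|$, take the last $k$ with $|\pi_k| \ge q$. Then
\eqref{eq:nested} holds for the set $J$ of the last $q$ indices. The second
paragraph of the proof of Theorem \ref{thm:full} applies unchanged and gives the
required flat of codimension $q$. The basis elements whose indices lie in no
$I_k$ have degree $0$, so $\rk(\Ac) \le \max_k |\pi_k|$, as in Corollary
\ref{cor:main}.
\end{proof}

\subsection{The choice of hyperplanes within a block}

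The $q$ hyperplanes in Theorem \ref{thm:full} cannot be chosen arbitrarily. The
pivots tell us which ones to take.

\begin{example}
Let $Q(\Ac) = x_1 x_2 x_3 (x_2 + x_3)$. Let $\pi_1$ consist of the coordinate
hyperplanes, and let $\pi_2 = \{H\}$ with $H = \ker(x_2 + x_3)$. The first step
gives the basis $x_1\partial_1, x_2\partial_2, x_3\partial_3$. In the second step we
may take $b_H = x_3$, and then $(c_{1H}, c_{2H}, c_{3H}) = (0, -1, 1)$. With
$I_2 = \{3\}$ we obtain
\[
\theta_1 = x_1\partial_1, \qquad
\theta_2 = x_2\partial_2 + x_3\partial_3, \qquad
\theta_3 = (x_2 + x_3)\, x_3\partial_3,
\]
so the exponents are $1, 1, 2$. Since $\theta_3$ vanishes on $\ker(x_3) \in \pi_1$
and on $H \in \pi_2$, both restrictions have exponents $1, 1$. The index $1$ cannot
be a pivot, and the restriction to $\ker(x_1) \in \pi_1$ has exponents $1, 2$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

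\end{document}
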